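\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Graph Eigenvalues and Log-Convex Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sivashankar, Tang, and Wakhare showed that, for $2\le k\le n$, the $k$th largest adjacency eigenvalue of an $n$-vertex graph $G$ satisfies
\[
\lambda_k(G)\le \frac{\gamma(k-1)}{2(k-1)}\,n-1
\le \frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1,
\]
where $\gamma$ is the absolute projection constant. We prove both inequalities from the spectral theorem and the Cauchy--Schwarz inequality. Earlier proofs of the bound on $\gamma$ use a quartic majorant of $|t|$, together with a rank estimate, positive kernels, or the Fischer inner product. We need none of these. The bound follows from comparing four consecutive terms of a log-convex sequence.
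\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for the adjacency eigenvalues of an $n$-vertex graph $G$, and let $c_k$ be the supremum of $\lambda_k(G)/|V(G)|$ over graphs with at least $k$ vertices.

The question of how large $\lambda_k(G)$ can be for a given order goes back to Hong~\cite{Hong93}. Nikiforov~\cite{Nikiforov15} showed that $c_k$ has order $k^{-1/2}$, and Linz~\cite{Linz23} found better constructions for small $k$. In 2026, Tang~\cite{Tang26} proved that $c_3=1/3$. Sivashankar~\cite{Sivashankar26} extended the method to all $k$, Wakhare~\cite{Wakhare26} connected the problem with projection constants, and the three authors combined their results in~\cite{STW26}.

To state their theorem, put $\|Q\|_1:=\sum_{i,j}|q_{ij}|$ for a matrix $Q=(q_{ij})$. The \emph{absolute projection constant} in dimension $r\ge1$ is
\[
\gamma(r):=\sup\left\{\frac{\|Q\|_1}{N}:\ N\ge r,\ Q\in\R^{N\times N},\ Q=Q^\top=Q^2,\ \operatorname{rank}Q=r\right\}.
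\]

\subsection*{Theorem~\ref{thm:main}~\cite{STW26}}
If $G$ has $n$ vertices and $2\le k\le n$, then
\[
\lambda_k(G)\le \frac{\gamma(k-1)}{2(k-1)}\,n-1
\le \frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1.
\]

Equality is attained for $k\in\{2,3,4,8,24\}$; see~\cite[Section~5.1]{STW26}. The first inequality takes only a few lines. The difficulty lies in the second, which amounts to the following estimate.

\subsection*{Theorem~\ref{thm:projection}~\cite{BukhCox20,DL23}}
For every $r\ge1$,
\[
\gamma(r)\le\beta_r:=1+\frac{r-1}{1+\sqrt{r+2}}.
\]

K\"onig and Tomczak-Jaegermann~\cite{KT94} stated this bound with a flawed proof. Der\k{e}gowska and Lewandowska~\cite{DL23} established it by streamlining an argument of Bukh and Cox~\cite[Lemma~5]{BukhCox20}. Further proofs appear in~\cite{STW26} and~\cite{DL26}. All of these proofs bound $|t|$ on $[-1,1]$ by a quartic polynomial fitted to the extremal angle $1/\sqrt{r+2}$. They then control the quartic term, by a trace--rank inequality on the space of symmetric matrices~\cite{BukhCox20,DL23}, by Gegenbauer kernels~\cite{STW26}, or by an induction with the Fischer inner product~\cite{DL26}.

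We give a simpler, self-contained proof of Theorem~\ref{thm:main}. The new step is in Section~\ref{sec:projection}. The consecutive differences of the moments of $|\inner{u_i}{u_j}|$, for unit vectors $u_i$, form a log-convex sequence. If this sequence starts by decreasing quickly, the second moment gives the bound. If it does not, it can never decrease quickly, and the fourth moment gives the bound. No polynomial has to be found or verified. The two moment inequalities that this step uses are known~\cite{Welch74,DL26}, and Section~\ref{sec:moments} proves each with one application of Cauchy--Schwarz.

\section{From projections to the \texorpdfstring{$k$th}{kth} eigenvalue}\label{sec:reduction}

We first deduce the main theorem from Theorem~\ref{thm:projection}. The argument is a compressed form of the reduction in~\cite[Section~2]{STW26}. Instead of passing to the complement and using the inequalities of Weyl and Ky Fan, we restrict to vectors orthogonal to the all-ones vector $\1$, as Paulin~\cite{Paulin26} does for $k=3$.

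\begin{theorem}[\cite{STW26}]\label{thm:main}
If $G$ has $n$ vertices and $2\le k\le n$, then
\[
\lambda_k(G)\le \frac{\gamma(k-1)}{2(k-1)}\,n-1
\le \frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1.
\]
Hence $c_k\le\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}$.
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix and $r:=k-1$. The span of orthonormal eigenvectors for $\lambda_1(G),\ldots,\lambda_k(G)$ has dimension $r+1$, so it contains orthonormal vectors $v_1,\ldots,v_r$ orthogonal to $\1$. The matrix $B:=A+I-\frac12\1\1^\top$ has entries $b_{ij}=\pm\frac12$, and $v_a^\top Bv_a=v_a^\top Av_a+1\ge\lambda_k(G)+1$. Since $Q:=\sum_av_av_a^\top$ is an orthogonal projection of rank $r$,
\[
r\bigl(\lambda_k(G)+1\bigr)\le\sum_{a=1}^r v_a^\top Bv_a=\sum_{i,j}b_{ij}q_{ij}\le\frac{\|Q\|_1}{2}\le\frac{\gamma(r)}2\,n.
\]
This is the first inequality. The second follows from Theorem~\ref{thm:projection}, because
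\[
\beta_{k-1}=1+\frac{(k-2)(\sqrt{k+1}-1)}{k}=\frac{(k-2)\sqrt{k+1}+2}{k}.\qedhere
\]
\end{proof}

\section{Even moments of inner products}\label{sec:moments}

Given unit vectors $u_1,\ldots,u_n\in\R^r$ and weights $w_1,\ldots,w_n\ge0$, define
\[
t_{ij}:=|\inner{u_i}{u_j}|\in[0,1],
\qquad
S_p:=\sum_{i,j=1}^n w_iw_j\,t_{ij}^p\qquad(p=0,1,2,\ldots),
\]
with the convention $0^0=1$. We write $u_{ia}$ for the $a$th coordinate of $u_i$.

\begin{lemma}\label{lem:even}
We have $S_0\le rS_2$ and $3S_2\le(r+2)S_4$.
\end{lemma}

\begin{proof}
A rotation of $\R^r$ preserves every $S_p$, so we may assume that $\sum_iw_iu_iu_i^\top$ is diagonal, with entries $\ell_1,\ldots,\ell_r$. Taking the traces of this matrix and of its square gives
\[
S_0=\Bigl(\sum_a\ell_a\Bigr)^2,\qquad S_2=\sum_a\ell_a^2,
\]
so $S_0\le rS_2$ by Cauchy--Schwarz.

Put $m_{ab}:=\sum_iw_iu_{ia}^2u_{ib}^2$. Since the $u_i$ are unit vectors, $\sum_bm_{ab}=\ell_a$. Expanding $\inner{u_i}{u_j}^4$ in coordinates, we get
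\[
S_4=\sum_{a,b,c,d}\Bigl(\sum_iw_iu_{ia}u_{ib}u_{ic}u_{id}\Bigr)^2
\ge\sum_a\Bigl(m_{aa}^2+3\sum_{b\ne a}m_{ab}^2\Bigr)
\ge\sum_a\frac{\ell_a^2}{1+\frac{r-1}3}
=\frac{3S_2}{r+2}.
\]
The first inequality keeps only the quadruples $(a,a,a,a)$, $(a,a,b,b)$, $(a,b,a,b)$, and $(a,b,b,a)$, where $b\ne a$. The second is Cauchy--Schwarz for the sum $\ell_a=m_{aa}+\sum_{b\ne a}m_{ab}$.
\end{proof}

\begin{remark}
The first inequality is Welch's~\cite{Welch74}. The second is a case of the recursive form of Sidel'nikov's inequality~\cite{Sidelnikov74} due to Der\k{e}gowska and Lewandowska~\cite[Theorem~2.1]{DL26}. It compares a symmetric tensor with its trace. Such comparisons, and the device of counting repeated entries, are familiar in differential geometry, where the same constant appears in~\cite[Lemma~2.2]{Huisken84}.
\end{remark}

\section{A log-convexity proof of the projection constant bound}\label{sec:projection}

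\begin{theorem}[\cite{BukhCox20,DL23}]\label{thm:projection}
Every orthogonal projection $Q\in\R^{n\times n}$ of rank $r\ge1$ satisfies $\|Q\|_1\le\beta_rn$. Thus $\gamma(r)\le\beta_r$.
\end{theorem}

We derive this from an inequality that holds for arbitrary unit vectors and nonnegative weights.

\begin{lemma}\label{lem:first}
In the notation of Section~\ref{sec:moments}, $S_1\le\beta_rS_2$.
\end{lemma}

\begin{proof}
Set $s:=\sqrt{r+2}$ and
\[
d_p:=S_p-S_{p+1}=\sum_{i,j}w_iw_j(1-t_{ij})\,t_{ij}^p\ge0.
\]
The claim is that $(1+s)d_1\le(r-1)S_2$. Since $d_0+d_1=S_0-S_2$ and $d_2+d_3=S_2-S_4$, Lemma~\ref{lem:even} says that
\begin{equation}\label{eq:two}
d_0+d_1\le(r-1)S_2
\qquad\text{and}\qquad
s^2(d_2+d_3)\le(r-1)S_2.
\end{equation}

If $d_0\ge sd_1$, the first inequality in \eqref{eq:two} proves the claim.

Suppose that $d_0<sd_1$, so that $d_1>0$. Cauchy--Schwarz with the nonnegative weights $w_iw_j(1-t_{ij})$ gives $d_1^2\le d_0d_2$ and $d_2^2\le d_1d_3$. Hence $d_2,d_3>0$ and
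\[
\frac{d_2}{d_3}\le\frac{d_1}{d_2}\le\frac{d_0}{d_1}<s.
\]
Therefore $sd_1<s^2d_2$ and $d_1<s^2d_3$. Adding these, the second inequality in \eqref{eq:two} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Factor $Q=VV^\top$ with $V\in\R^{n\times r}$ and $V^\top V=I_r$. Write the $i$th row of $V$ as $w_iu_i^\top$, with $w_i\ge0$ and $u_i$ a unit vector, arbitrary if the row is zero. Then $|q_{ij}|=w_iw_jt_{ij}$, so $S_1=\|Q\|_1$. For each $i$ we have $\sum_jw_j^2t_{ij}^2=\|Vu_i\|_2^2=1$. Thus, as in~\cite{BukhCox20,DL23,STW26},
\[
S_2\le\sum_{i,j}\frac{w_i^2+w_j^2}{2}\,t_{ij}^2=n.
\]
Lemma~\ref{lem:first} now gives $\|Q\|_1\le\beta_rS_2\le\beta_rn$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}

\subsection{Comparison with earlier proofs}

The proofs in~\cite{BukhCox20,DL23,DL26} start from the pointwise inequality
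\[
(|t|-\alpha)^2\ge\frac{(t^2-\alpha^2)^2}{(1+\alpha)^2}
\qquad\Bigl(|t|\le1,\ \alpha=\frac1{\sqrt{r+2}}\Bigr),
\]
and the majorant of~\cite[Lemma~4.4]{STW26} is the same inequality multiplied by $1/(2\alpha)$ and rearranged. After summing over pairs and estimating the quartic term, one must collect coefficients, check a sign, and simplify the resulting constant to $\beta_r$. Lemma~\ref{lem:first} can also be extracted from those computations, so what we contribute is its proof. There the classical log-convexity of moments replaces all of this algebra, and the constant can be read off from \eqref{eq:two}: the numerator $r-1$ is on the right-hand sides, and the denominator $1+s$ comes from adding two consecutive terms.

\subsection{The extremal angle}

The equiangular configurations are not needed to find the proof, but their angle can be recovered from it. Suppose that $r\ge2$, all weights are positive, and $S_1=\beta_rS_2$. Then $(1+s)d_1=(r-1)S_2>0$. The second case of Lemma~\ref{lem:first} gives a strict inequality, so we are in the first, and \eqref{eq:two} forces $d_0=sd_1$. Log-convexity gives $sd_1\le s^2d_2$ and $d_1\le s^2d_3$, and by \eqref{eq:two} both are equalities. Hence
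\[
\sum_{i,j}w_iw_j(1-t_{ij})(1-st_{ij})^2=d_0-2sd_1+s^2d_2=0,
\]
so every $t_{ij}$ equals $1$ or $1/\sqrt{r+2}$. This agrees with the equality case in~\cite[Lemma~5]{BukhCox20}.

\subsection{Complex projections}

For unit vectors in $\mathbb C^r$, put $m_{ab}:=\sum_iw_i|u_{ia}|^2|u_{ib}|^2$ and expand
\[
S_4=\sum_{a,b,c,d}\Bigl|\sum_iw_iu_{ia}u_{ib}\overline{u_{ic}}\,\overline{u_{id}}\Bigr|^2.
\]
Keeping the quadruples $(a,a,a,a)$, $(a,b,a,b)$, and $(a,b,b,a)$ replaces $3$ by $2$ in the proof of Lemma~\ref{lem:even}, which then gives $2S_2\le(r+1)S_4$. So \eqref{eq:two} holds with $s=\sqrt{r+1}$, and the rest of Section~\ref{sec:projection} carries over. We obtain the complex bound of~\cite{DL23},
\[
\|Q\|_1\le\Bigl(1+\frac{r-1}{1+\sqrt{r+1}}\Bigr)n,
\]
for every Hermitian projection $Q\in\mathbb C^{n\times n}$ of rank $r$.

\end{document}
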